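\documentclass[twocolumn,prl,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath,slashed}
\newcommand{\bx}{\beta_\chi}

\begin{document}

\title{The LHC Inverse Problem, the Lightest Neutralino, and the ILC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of the LHC Inverse Problem the ILC can solve when it produces only the lightest neutralino, a case in which Berger {\it et al.} separated no pair of models. At tree level in the MSSM with positive mass parameters, we show that the polarized single-photon spectrum at one collider energy gives $M_1$, $M_2$, $\mu$, $\tan\beta$ and, generically, both selectron masses in closed form. There is at most one other solution, and none if the bino fraction exceeds $\cos^2\theta_W$ or if $M_1\geq M_2$. Earlier reconstructions of these parameters required further sparticles. The result concerns exact distributions, so we also bound the significance that any single-photon analysis can reach. We exhibit two models with opposite wino--higgsino ordering that need more than $600~{\rm ab}^{-1}$ to separate at $\sqrt s=500$ GeV, whatever the beam polarizations.
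\end{abstract}
\maketitle

A collider that finds new particles must go on to identify the Lagrangian behind them. Do its data single out one point in parameter space? For the LHC, Arkani-Hamed, Kane, Thaler and Wang (AKTW)~\cite{AKTW} found that they need not. Their scan of the Minimal Supersymmetric Standard Model (MSSM) gave 283 pairs of points, or models, with matching signatures, mainly because the bino, wino and higgsino can be interchanged, shifted together or compressed. Berger, Gainer, Hewett, Lillie and Rizzo (BGHLR)~\cite{BGHLR} simulated 162 of these pairs at a 500 GeV International Linear Collider (ILC) and separated 57 at $5\sigma$ with $500~{\rm fb}^{-1}$. Every success involved an accessible charged sparticle. Yet pair production of the lightest neutralino, $\chi\equiv\tilde\chi_1^0$, is open in 180 of their 242 models and is the only open channel in 91. BGHLR suggested positron polarization and better analyses as remedies for this neutral sector.

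Later work lifted many of the degeneracies with dark matter and low-energy data~\cite{other}. Bornhauser and Drees resolved 237 of the 283 pairs at the LHC itself, using mostly counting observables and colored sparticles at or below the TeV scale~\cite{BD}. In $e^+e^-$ collisions, the known analytic reconstructions of $M_1$, $M_2$, $\mu$ and $\tan\beta$ need several gaugino and higgsino states~\cite{KM,CKMZ}. For $\chi$ alone, polarization greatly improves the reach of $e^+e^-\to\chi\chi\gamma$~\cite{DKL,HBL}, and the two studies closest to ours extract masses and cross sections from it~\cite{KKMP,BKLL}. Table~\ref{inputs} compares these results with ours. In this Letter we show that $\chi$ alone suffices to fix the underlying parameters, classify the exact degeneracies that remain, and show that the remedies proposed by BGHLR cannot separate all models at a realistic luminosity.

\begin{table}[b]
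\centering
\begin{tabular}{|c|c|c|} \hline\hline
Work & States produced & Obtained \\ \hline
Ref.~\cite{CKMZ} & $\tilde\chi_1^\pm,\ \tilde\chi_1^0,\ \tilde\chi_2^0$ & $M_1,M_2,\mu,\tan\beta$, phases \\
Ref.~\cite{KKMP} & $\tilde\chi_1^0$ (pure bino) & $m,\ m_R$ \\
Ref.~\cite{BKLL} & $\tilde\chi_1^0$ & $m$, polarized rates \\
Here & $\tilde\chi_1^0$ & $M_1,M_2,\mu,\tan\beta,m_L,m_R$ \\ \hline\hline
\end{tabular}
\caption{Sparticles used and quantities obtained. The masses of $\chi$, $\tilde e_L$ and $\tilde e_R$ are $m$, $m_L$ and $m_R$. References~\cite{KKMP,BKLL} include experimental errors; our reconstruction assumes the exact spectrum.}
\label{inputs}
\end{table}

Our argument has four steps. ($i$) We express the couplings of $\chi$ through the MSSM parameters. ($ii$) We recover its mass and couplings, and the selectron masses, from the photon spectrum near its endpoint. ($iii$) We invert the map of step ($i$). ($iv$) We bound the significance attainable at finite luminosity.

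We work at tree level, with massless electrons, unmixed selectrons and fixed $\sqrt s$. A {\it model} will mean a point with
\begin{equation}
M_1,\,M_2,\,\mu\geq m_Z,\qquad \tan\beta>1,
\label{class}
\end{equation}
in which $\chi$ is stable, is lighter than every other sparticle, and has mass $m<\sqrt s/2$. The ranges (\ref{class}) contain those of AKTW, which are $100$--$1000$ GeV and $2\leq\tan\beta\leq50$. The squarks and gluino may be arbitrarily heavy. We write $s_W,c_W,t_W$ and $s_\beta,c_\beta$ for the usual trigonometric functions, and $g_Z=g/c_W$.

We begin with the mixing. In the basis $(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u)$, a unit eigenvector $n$ of the neutralino mass matrix with eigenvalue $\lambda$ obeys
\begin{align}
(M_1-\lambda)n_1&=m_Zs_W\eta, & \lambda n_3+\mu n_4&=-m_Zc_\beta\xi,\nonumber\\
(M_2-\lambda)n_2&=-m_Zc_W\eta, & \mu n_3+\lambda n_4&=m_Zs_\beta\xi,
\label{eigen}
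\end{align}
where $\xi=s_Wn_1-c_Wn_2$ and $\eta=c_\beta n_3-s_\beta n_4$. For $|\lambda|<\Lambda\equiv\min(M_1,M_2,\mu)$ these have the familiar solution~\cite{ESA}
\begin{align}
n_1&=\frac{s_WK\xi}{M_1-\lambda}, & n_3&=m_Z\xi\,\frac{\mu s_\beta+\lambda c_\beta}{\mu^2-\lambda^2},\nonumber\\
n_2&=-\frac{c_WK\xi}{M_2-\lambda}, & n_4&=-m_Z\xi\,\frac{\mu c_\beta+\lambda s_\beta}{\mu^2-\lambda^2},
\label{vector}
\end{align}
with $K=m_Z^2(\lambda+\mu\sin2\beta)/(\mu^2-\lambda^2)$. Thus $\xi\neq0$, and $\lambda$ is an eigenvalue exactly when
\begin{equation}
\Phi(\lambda)\equiv K\left[\frac{s_W^2}{M_1-\lambda}+\frac{c_W^2}{M_2-\lambda}\right]=1 .
\label{secular}
\end{equation}
By Eq.~(\ref{class}), $\Phi(0)\leq\sin2\beta<1$. On $(0,\Lambda)$ the function $\Phi$ increases to infinity, and $|\Phi(-\lambda)|<\Phi(\lambda)$. Its unique root in $(0,\Lambda)$ is therefore the eigenvalue of smallest modulus, $m$. From now on $\lambda=m$. Choosing $\xi>0$, we have
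\begin{equation}
n_1>0>n_2,\qquad n_3>0>n_4,\qquad 0<m<\Lambda .
\label{signs}
\end{equation}
The $\chi e\tilde e_h$ vertices, $h=L,R$, have strengths $y_h$, and the $Z\chi\chi$ vertex is $z$ times that of a neutrino, where
\begin{gather}
y_R^2=2g'^2n_1^2,\qquad y_L^2=\tfrac12g^2(n_2+t_Wn_1)^2,\nonumber\\
z=n_3^2-n_4^2=\frac{m_Z^2\xi^2|\cos2\beta|}{\mu^2-m^2}.
\label{couplings}
\end{gather}
In particular, $y_R$ never vanishes.

What does the photon reveal about these quantities? Let $E=x\sqrt s/2$ be its energy and $c=\cos\theta$ its direction. The missing mass $Q$ satisfies $Q^2=s(1-x)$, and we put $\bx=(1-4m^2/Q^2)^{1/2}$. Let $d\sigma_h$ refer to an electron of helicity $h$ and a positron of the opposite helicity; equal helicities do not contribute. The two $\pm80\%$ electron polarizations used by BGHLR give independent combinations of $d\sigma_L$ and $d\sigma_R$, so both are known without polarizing the positrons.

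{\it Result A. The spectra $d\sigma_{L,R}$, on any interval of angles and for missing masses up to any value above $2m$, determine $m$, $y_L^2$, $y_R^2$, $z$ and $m_R$. They also determine $m_L$ unless $y_L=0$. Conversely, these quantities fix the $\chi\chi\gamma$ amplitude at all energies.}

The converse is immediate, since the only diagrams are $Z$ and selectron exchange. For the direct statement, note that the $\nu\bar\nu\gamma$ background is the same in all models. Other sparticle final states have higher thresholds, and $\chi\chi$ with additional particles is of higher order. Just above $Q=2m$, the excess is therefore $\chi\chi\gamma$ alone.

We first evaluate the amplitude at $Q=2m$. It is related by crossing to internal bremsstrahlung in neutralino annihilation~\cite{IB}, and we derive it in the form needed here. Let $p_1$, $p_2$ and $k$ be the $e^-$, $e^+$ and photon momenta, and let $\Delta=p_1-p_2$. Each neutralino carries $q=(p_1+p_2-k)/2$. The two Majorana orderings combine into
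\[
v(q,\sigma')\bar u(q,\sigma)-v(q,\sigma)\bar u(q,\sigma').
\]
This vanishes for equal spins. For each of the two opposite-spin assignments it is $\gamma_5(\slashed q+m)$, up to a phase. The neutralino current coupled to the $Z$ is then proportional to $q^\mu$, which gives zero against the conserved electron current. Only selectron exchange survives, and there the chiral vertices retain just the $\slashed q$ term. The amplitude is $ey_h^2\,\bar v(p_2)\Gamma P_hu(p_1)$, with
\begin{equation}
\Gamma=\frac{\slashed q(\slashed p_1-\slashed k)\slashed\epsilon}{(p_1-k)^2d_2}
+\frac{\slashed\epsilon(\slashed k-\slashed p_2)\slashed q}{(p_2-k)^2d_1}
-\frac{\slashed q\,\Delta\!\cdot\!\epsilon}{d_1d_2}.
\label{three}
\end{equation}
The terms describe emission from the electron, the positron and the selectron, and
\begin{equation}
d_{1,2}=m_h^2-(p_{1,2}-q)^2=m_h^2+\frac s4\pm\Big(\frac s4-m^2\Big)c .
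\end{equation}
Since $d_2-d_1=\Delta\cdot k$, the amplitude vanishes for $\epsilon\to k$, as it must. Inserting $2q=p_1+p_2-k$ and using the Dirac equation cancels both electron propagators:
\begin{equation}
\Gamma\to\frac{\slashed\epsilon}{2d_2}-\frac{\slashed\epsilon}{2d_1}+\frac{\slashed k\,\Delta\!\cdot\!\epsilon}{2d_1d_2}
=\frac{\slashed k\,\Delta\!\cdot\!\epsilon-\slashed\epsilon\,\Delta\!\cdot\! k}{2d_1d_2}.
\end{equation}
The current $j^\mu=\bar v\gamma^\mu P_hu$ obeys $j\cdot j^*=-2s$, $j\cdot\Delta=0$ and $|j\cdot k|^2=sE^2(1-c^2)$. Also $\Delta^2=-s$ and $(\Delta\cdot k)^2=sE^2c^2$. Summing over photon polarizations and the two spin assignments gives
\begin{equation}
\sum|{\cal M}|^2=\frac{e^2y_h^4\,s^2E^2(1+c^2)}{2d_1^2d_2^2}.
\end{equation}
Flux, phase space and the factor for identical particles supply $\bx E/(256\pi^3s)$. Terms odd in the relative momentum of the neutralinos integrate to zero. With $E_0=(s-4m^2)/(2\sqrt s)$, we obtain
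\begin{align}
\frac{d\sigma_h}{dE\,dc}&=\bx\,\frac{\alpha sE_0^3(1+c^2)}{128\pi^2\,G_h(c)^2}+O(\bx^3),\label{endpoint}\\
G_h(c)&=\frac{(m_h^2+s/4)^2-(s/4-m^2)^2c^2}{y_h^2}.\label{line}
\end{align}
This $S$-wave term is absent from the collinear approximation of Refs.~\cite{BMP,KKMP}, where the spectrum starts as $\bx^3$. Its use here is that it does not contain $z$. Because $y_R\neq0$, the excess begins exactly at $Q=2m$, which gives $m$. The function $G_h$ is linear in $c^2$. Its slope gives $y_h^2$, and its intercept then gives $m_h$. If $y_L=0$, the term vanishes for $h=L$ and $m_L$ drops out of the amplitude.

It remains to find $z$. At fixed $x$ the spectrum is analytic in $\theta$ on $(0,\pi)$, because no propagator is singular there. Its values on an interval therefore fix its collinear residue, for which factorization~\cite{BMP} is exact:
\begin{equation}
\lim_{c\to1}(1-c^2)\frac{d\sigma_h}{dx\,dc}=\frac\alpha\pi\,\frac{1+(1-x)^2}{x}\,\hat\sigma_h(Q^2).
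\end{equation}
Here $\hat\sigma_h$ is the $e^+e^-\to\chi\chi$ cross section. Its standard squared amplitude~\cite{CKMZ} is
\[
|F_t|^2(m^2-t)^2+|F_u|^2(m^2-u)^2-2m^2Q^2\,{\rm Re}\,F_tF_u^* ,
\]
where $F_t=y_h^2/(m_h^2-t)-w$, $F_u=y_h^2/(m_h^2-u)-w$, and
\begin{equation}
w=\frac{g_Z^2\kappa_hz}{Q^2-m_Z^2+im_Z\Gamma_Z},
\end{equation}
with $\kappa_L=\frac12-s_W^2$ and $\kappa_R=s_W^2$. We set $t,u=m^2-Q^2(1\mp\bx\tau)/2$ and integrate with weight $\bx\,d\tau/(64\pi Q^2)$:
\begin{align}
\hat\sigma_h&=\frac{Q^2\bx^3}{48\pi}\left[|w|^2-2y_h^2I\,{\rm Re}\,w+y_h^4J\right],\label{born}\\
I&=\frac38\int_{-1}^1\!d\tau\,\frac{D(1-\tau^2)+2(m_h^2-m^2)\tau^2}{P},\nonumber\\
J&=\frac38\int_{-1}^1\!d\tau\left[\frac{1-\tau^2}{P}+\frac{2(m_h^2-m^2)^2\tau^2}{P^2}\right].\nonumber
\end{align}
Here $D=m_h^2-m^2+Q^2/2$ and $P=D^2-Q^2(Q^2-4m^2)\tau^2/4$. At threshold $J=(m_h^4+m^4)/(m_h^2+m^2)^4$, which reproduces the pure bino result of Ref.~\cite{KKMP}.

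Now take $h=R$. Both $I$ and $J$ are known from the previous step, and hence so is
\begin{align}
T(Q^2)&\equiv\left[(Q^2-m_Z^2)^2+m_Z^2\Gamma_Z^2\right]\left[\frac{48\pi\hat\sigma_R}{Q^2\bx^3}-y_R^4J\right]\nonumber\\
&=g'^4z^2-2g'^2y_R^2\,z\,f(Q^2),
\end{align}
where $f=(Q^2-m_Z^2)I$. Since $m_R>m$, we have $P>0$ for every $Q^2>0$, so $I$ is analytic and positive there. Thus $f$ is analytic and changes sign at $m_Z^2$, and it cannot be constant on any interval. Two missing masses with different values of $f$ give
\begin{equation}
z=-\frac{T(Q_1^2)-T(Q_2^2)}{2g'^2y_R^2\,[f(Q_1^2)-f(Q_2^2)]},
\end{equation}
which completes the proof of Result A.

We next ask whether these quantities identify the model.

{\it Result B. At most two sets $(M_1,M_2,\mu,\tan\beta)$ in the range (\ref{class}) share the values of $(m,y_L^2,y_R^2,z)$. A model has no such partner if $M_1\geq M_2$, or if $n_1^2\geq c_W^2$. The latter holds whenever $M_2$ and $\mu$ both exceed $m$ by $\sqrt3\,m_W\simeq140$ GeV. Partners do exist on an open part of the AKTW range.}

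Equations~(\ref{signs}) and (\ref{couplings}) give the eigenvector up to one sign:
\begin{align}
n_1&=\frac{|y_R|}{\sqrt2\,g'}, & n_2&=-t_Wn_1\pm\frac{\sqrt2\,|y_L|}{g},\nonumber\\
n_3&=\sqrt{\frac{H+z}2}, & n_4&=-\sqrt{\frac{H-z}2},
\label{invn}
\end{align}
where $H=1-n_1^2-n_2^2$ is the higgsino fraction. Squaring and adding the right-hand pair of Eqs.~(\ref{eigen}) eliminates $\beta$:
\begin{equation}
H(\mu^2+m^2)-2m\mu\sqrt{H^2-z^2}=m_Z^2\xi^2 .
\end{equation}
The smaller root lies below $m$ and is excluded by Eq.~(\ref{signs}). The larger root and Eqs.~(\ref{eigen}) then give
\begin{align}
\mu&=\frac{m\sqrt{H^2-z^2}+\sqrt{Hm_Z^2\xi^2-m^2z^2}}{H},\nonumber\\
\tan\beta&=-\frac{\mu n_3+mn_4}{mn_3+\mu n_4},\label{inverse}\\
M_1&=m+\frac{m_Zs_W\eta}{n_1},\qquad M_2=m-\frac{m_Zc_W\eta}{n_2}.\nonumber
\end{align}
Each sign in Eq.~(\ref{invn}) thus yields at most one solution.

The two candidates for $n_2$ sum to $-2t_Wn_1$. If $M_1\geq M_2$, Eq.~(\ref{vector}) gives $-n_2/n_1\geq1/t_W>2t_W$. The other candidate is then positive, which Eq.~(\ref{signs}) forbids. If instead $n_1^2\geq c_W^2$, the lower sign would give $n_1^2+n_2^2\geq n_1^2/c_W^2\geq1$, contradicting $H>0$.

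To state the last condition in terms of masses, define
\begin{equation}
\rho=\frac{c_W^2K}{M_2-m},\quad
X=m_Z^2\,\frac{\mu^2+m^2+2m\mu\sin2\beta}{(\mu^2-m^2)^2}.
\label{rhoX}
\end{equation}
Equations~(\ref{vector}) and (\ref{secular}) become
\begin{equation}
n_1=\frac{(1-\rho)\xi}{s_W},\quad n_2=-\frac{\rho\,\xi}{c_W},\quad H=X\xi^2 .
\label{nrho}
\end{equation}
Both $\rho$ and $c_W^2X$ are at most $a\equiv m_W^2/[\min(M_2,\mu)-m]^2$. For $a\leq1/3$ it follows that
\begin{equation}
\frac1{n_1^2}-1=t_W^2\,\frac{\rho^2+c_W^2X}{(1-\rho)^2}\leq t_W^2\,\frac{a^2+a}{(1-a)^2}\leq t_W^2 ,
\end{equation}
that is, $n_1^2\geq c_W^2$.

To see that partners exist, choose $M_1-m=2s_W^2K$ and $M_2-m=2c_W^2K$. This solves Eq.~(\ref{secular}) and gives $y_L=0$. For example, $m=240$ GeV, $\mu=400$ GeV and $\tan\beta=3$ lead to $M_1\simeq258$ GeV and $M_2\simeq300$ GeV, with the lighter chargino near 265 GeV. At this point the two signs in Eq.~(\ref{invn}) coincide. By continuity, at every nearby point with $y_L\neq0$ they give two distinct solutions of Eqs.~(\ref{eigen}) within the AKTW range. Both have $0<m<\Lambda$, so $m$ is the lightest neutralino mass in both. This proves Result B. With equal selectron masses, two such partners have identical $\chi\chi\gamma$ distributions at every energy and polarization.

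Together, Results A and B show that, apart from this twofold ambiguity, two models with different $(M_1,M_2,\mu,\tan\beta)$ never have the same single-photon spectrum. This covers all three types of AKTW degeneracy, and no charged sparticle need be produced.

Finally, can the differences always be seen at a realistic luminosity? For differences in $m$ and $m_R$ they often can. Konar {\it et al.} found $\pm20$ GeV at $2\sigma$ for a 100 GeV bino and a 300 GeV selectron, with $500~{\rm fb}^{-1}$ and both beams polarized~\cite{KKMP}. The coupling $z$ is much harder. Let $r_1$ and $r_2$ be the expected event densities of two models in photon momentum, including background. The expected significance ${\cal S}$ of the Poisson likelihood-ratio test is given by~\cite{CCGV}
\begin{equation}
{\cal S}^2=2\int\left[r_2\ln\frac{r_2}{r_1}-r_2+r_1\right].
\label{asimov}
\end{equation}
This is twice a relative entropy. It cannot be increased by cuts, smearing, inefficiencies or further backgrounds common to both models~\cite{KL}.

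{\it Result C. Suppose that $\chi\chi\gamma$ is the only signal, and that two models share $m$, $y_h^2$ and $m_h$ while their values of $z$ differ by $\delta z$. For any beam polarizations and any single-photon analysis,
\begin{equation}
{\cal S}\leq(2+|\delta z|)\,|\delta z|\sqrt{N_Z},
\label{bound}
\end{equation}
where $N_Z$ is the number of events that $Z$ exchange alone would give within the acceptance for $z=1$.}

The proof rests on the Cauchy--Schwarz inequality, a common way to bound interference terms~\cite{FTT}. At fixed photon momentum, write $r_i=B+\|A_i\|^2$. Here $B$ is the neutrino background and $A_i$ is the signal amplitude. The squared norm includes the luminosity, the average over beam spins, and the sum over unobserved variables. By hypothesis $A_2-A_1=\delta z\,A_Z$, where $A_Z$ is the $Z$ exchange amplitude for $z=1$. The triangle inequality gives
\begin{equation}
|\sqrt{r_2}-\sqrt{r_1}|\leq|\delta z|\,\|A_Z\| .
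\end{equation}
The process $e^+e^-\to\nu_\mu\bar\nu_\mu\gamma$ has the same electron line as $A_Z$. After the invisible pair is integrated out, $\|A_Z\|^2$ is $\bx^3$ times the density of that process, whatever the polarization. Hence $\|A_Z\|^2\leq B$. If $r_<$ and $r_>$ are the smaller and larger of the two densities, this implies $\sqrt{r_>/r_<}\leq1+|\delta z|$. By Taylor's theorem, twice the integrand of Eq.~(\ref{asimov}) is at most
\begin{align}
\frac{(r_2-r_1)^2}{r_<}&=(\sqrt{r_2}-\sqrt{r_1})^2\left(1+\sqrt{r_>/r_<}\right)^2\nonumber\\
&\leq(2+|\delta z|)^2\,\delta z^2\,\|A_Z\|^2 .
\end{align}
Integration proves Eq.~(\ref{bound}).

We can bound $N_Z$ explicitly. Integrating over azimuth removes the interference between initial helicities. Since $\kappa_L>\kappa_R$, the largest rate is that of pure $e_L^-e_R^+$ beams. For $Z$ exchange the exact tree-level spectrum is~\cite{GGR}
\begin{equation}
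\frac{d\sigma}{dx\,dc}=\frac{2\alpha}{\pi}\,\frac{(1-x/2)^2+x^2c^2/4}{x(1-c^2)}\,\hat\sigma_Z(Q^2),
\end{equation}
where $\hat\sigma_Z$ is Eq.~(\ref{born}) with $h=L$, $y_L=0$ and $z=1$. The numerator of the second factor is at most one, and $\bx^3/Q^2$ peaks at $Q^2=10m^2$. Take $2m>m_Z$, luminosity ${\cal L}$, and acceptance $E>E_{\min}$, $\theta_0<\theta<\pi-\theta_0$. Then
\begin{equation}
\frac{N_Z}{\cal L}\leq\frac{4\alpha}{\pi}\ln\frac{E_0}{E_{\min}}\,\ln\cot\frac{\theta_0}2\;
\frac{g_Z^4\kappa_L^2\,(3/5)^{3/2}}{480\pi m^2\big(1-\frac{m_Z^2}{4m^2}\big)^2}.
\label{NZ}
\end{equation}

Result C applies to whole curves in parameter space. By Eq.~(\ref{nrho}) and the normalization of $n$, fixing $m$, $\rho$ and $X$ fixes $n_1$ and $n_2$, and so fixes both $y_h$. We may still vary $\tan\beta$, solving Eq.~(\ref{rhoX}) for $\mu$ and $M_2$ and Eq.~(\ref{secular}) for $M_1$. Along such a curve $M_2-m$ is proportional to $K$ and can change substantially. Table~\ref{pair} gives two points on one curve. Both lie in the AKTW range, and they count as different models by the AKTW criteria, although we do not claim that they are among the 162 pairs.

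\begin{table}
\centering
\begin{tabular}{|c|c|c|} \hline\hline
 & Model 1 & Model 2 \\ \hline
$M_1$ (GeV) & 150.8 & 151.4 \\
$M_2$ (GeV) & 600 & 944 \\
$\mu$ (GeV) & 750 & 780 \\
$\sin2\beta$ & 0.1000 & 0.3601 \\
$\tan\beta$ & 19.95 & 5.37 \\
$10^3z$ & 3.567 & 3.083 \\ \hline\hline
\end{tabular}
\caption{Two models with opposite wino--higgsino ordering. They share $m=150$ GeV, $X=3m_Z^2/(64m^2)$ and $\rho\simeq0.00592$, so that $\xi^2\simeq0.2328$. We use $m_Z=91.19$ GeV and $s_W^2=0.231$. The selectron masses are the same in both models and otherwise arbitrary, with all sfermions above 250 GeV.}
\label{pair}
\end{table}

For this pair $|\delta z|<4.9\times10^{-4}$. We take $\sqrt s=500$ GeV, $\alpha=1/137$, $g_Z^2=0.55$, and a perfect detector down to $E_{\min}=1$ GeV and $\theta_0=5$ mrad. The last fraction in Eq.~(\ref{NZ}) is then below 142 fb and the factor before it is below $0.283$, so $N_Z<41~{\rm fb}\times{\cal L}$. Hence
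\begin{equation}
{\cal S}^2<4\times10^{-5}\;{\cal L}/{\rm fb}^{-1}.
\end{equation}
At the BGHLR luminosity ${\cal S}<0.15$. Reaching ${\cal S}=5$ requires more than $600~{\rm ab}^{-1}$, even with both beams fully polarized.

In summary, the neutral sector hides almost no exact degeneracies in $(M_1,M_2,\mu,\tan\beta)$. The lightest neutralino alone fixes these parameters up to a twofold ambiguity that we have identified, and fixes them uniquely when it is mostly bino. The obstacle is statistical, and for some widely separated models neither positron polarization nor a better single-photon analysis removes it at a realistic luminosity.

These conclusions have limits. They hold at tree level, and loop corrections can be comparable to the small mixing effects involved. Result B uses real, positive mass parameters. Result A proves uniqueness and is not a proposal for a practical fit. We have performed no simulation and have not recounted the 162 pairs, so the BGHLR figure of 57 at $500~{\rm fb}^{-1}$ is not revised here. Pairs like that of Table~\ref{pair}, and models with no accessible sparticle, call for higher energy or for other channels, such as virtual effects in fermion pair production~\cite{HIKMS}.

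\end{document}
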